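\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[myheadings]{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\oG}{\overline{\Gamma}}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Max}{Max}

\title[Sharp bounds in shifted numerical semigroups]{Sharp bounds for the nearly Gorenstein property and the residue in shifted numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

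\subjclass[2010]{20M14, 20M25, 13H10}
\keywords{Numerical semigroup, shifted family, nearly Gorenstein, almost symmetric, residue, projective monomial curve}

\begin{document}

\begin{abstract}
Let $M_n=\langle n,n+r_1,\dots,n+r_k\rangle$ with $0<r_1<\dots<r_k$, and let $a=r_k/\gcd(r_1,\dots,r_k)$. For $n>a^2-a+1$ we determine exactly when $M_n$ is nearly Gorenstein and when it is almost symmetric; the answers depend only on $n$ modulo $a$. For $n\geq 2(a-1)^2$ we prove that the residue of $M_n$ is linear on each class modulo $a$ and we compute its slope, which answers a question of Stamate and Strazzanti. Both bounds are optimal for every $a\geq 3$.
\end{abstract}

\maketitle

\section*{Introduction}

Given integers $0=r_0<r_1<\dots<r_k$, the semigroups $M_n=\langle n,n+r_1,\dots,n+r_k\rangle$ form a \emph{shifted family}. We set $d=\gcd(r_1,\dots,r_k)$ and only consider shifts $n$ coprime to $d$, so that $M_n$ is a numerical semigroup. Many properties of the semigroup rings $\Bbbk[M_n]$ over a field $\Bbbk$ repeat as $n$ grows. The model result, conjectured by Herzog and Srinivasan and proved by Vu \cite{V}, is that $\Bbbk[M_n]$ and $\Bbbk[M_{n+r_k}]$ have the same Betti numbers for $n\gg0$.

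Herzog, Hibi and Stamate \cite{HHS,HHS1} defined the \emph{residue} $\res(H)$ of a numerical semigroup $H$ as the colength of the trace of the canonical module of $\Bbbk[H]$, and called $H$ \emph{nearly Gorenstein} when $\res(H)\leq1$. For $k=2$ they proved that $\res(M_n)$ is eventually periodic \cite[Theorem 3.2]{HHS1}. For arbitrary $k$, the following result was obtained from the description of the Ap\'ery set of $M_n$ due to O'Neill and Pelayo \cite{OP}.

\medskip
\noindent{\bf Theorem} (Stamate, Strazzanti \cite[Theorem 3.4]{SS}) If $n>N$ and $M_n$ is nearly Gorenstein, then so is $M_{n+\lambda r_k}$ for all $\lambda\in\N$.
\medskip

Here $N$ is an integer attached to the family, with $r_k^2<N<r_k^4$. The same authors showed that the residue can be unbounded when $k=3$, and asked whether $\res(M_{n+\lambda r_k})$ is always eventually linear in $\lambda$ \cite[Question 5.4]{SS}. The logical method of Bogart, Goodrick and Woods \cite{BGW} also applies to the trace. It shows that $\res(M_n)$ is eventually a quasi-polynomial, but it does not provide the period, the coefficients or the starting point.

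In this paper we find which members of the family are nearly Gorenstein, and from which point on the pattern holds. Let $a=r_k/d$ and $A=\{r_0/d,\dots,r_k/d\}$. The answer involves the two numerical semigroups
\[
S=\langle A\rangle \qquad\text{and}\qquad T=\langle a-x\mid x\in A\rangle,
\]
and two explicit sets $U_n,V_n\subseteq\{0,\dots,a\}$ that depend only on $A$ and on $n$ modulo $a$ (Definition \ref{UV}).

\medskip
\noindent{\bf Theorem \ref{NG}.} Let $n>a^2-a+1$. Then $M_n$ is nearly Gorenstein if and only if $S$ and $T$ are symmetric and $A=U_n+V_n$.
\medskip

Thus the implication in the theorem of Stamate and Strazzanti is an equivalence, the period $r_k$ can be replaced by $a$, and $N$ can be replaced by $a^2-a+1$, which is always smaller. We also list all the nearly Gorenstein vectors. The bound is optimal for every $a\geq3$: for $n=a^2-a+1$ the semigroup $\langle n,n+a-1,n+a\rangle$ is nearly Gorenstein, while its shift by $a$ is not. The theorem is in fact proved under a finer bound, which depends on $A$ and is attained in every embedding dimension (Proposition \ref{sharp}).

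In the same range, Theorem \ref{AS} shows that $M_n$ is almost symmetric if and only if $S$ and $T$ are symmetric, the projective monomial curve defined by $A$ is arithmetically Buchsbaum, and $a$ divides $n+\F(S)+\F(T)$, where $\F$ denotes the Frobenius number. In particular this happens in at most one class modulo $a$. We obtain a formula for the type as well. It explains why the type is odd, a fact proved for $n\geq r_k^4$ in \cite[Proposition 4.3]{SS}, after work of Herzog and Watanabe \cite{HW} in embedding dimension four.

In the last section we answer the question on the residue.

\medskip
\noindent{\bf Theorem \ref{residue}.} If $n\geq2(a-1)^2$, then $\res(M_{n+\lambda r_k})=\res(M_n)+\lambda d\,(\res(S)+\res(T))$ for all $\lambda\in\N$.
\medskip

This bound, too, is optimal for every $a\geq3$. In both theorems optimality refers to bounds in terms of $a$; a particular family may stabilize earlier.

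Our proofs view every $M_n$ as a projection of one subsemigroup of $\N^2$, that of the projective monomial curve defined by $A$. This semigroup and its Cohen--Macaulayfication are classical \cite{CN}, and projective curves were applied to shifted families in \cite{V,GGG}. Here we use the projection to describe the complement of $M_n$, and from it the canonical trace.

\section{Preliminaries}

We refer to \cite{RG} for the basic theory. Let $H$ be a numerical semigroup and let $H^c=\Z\setminus H$, a set that includes the negative integers. The \emph{Frobenius number} is $\F(H)=\max H^c$, so that $\F(\N)=-1$. The set $\PF(H)$ of \emph{pseudo-Frobenius numbers} consists of those $f\in H^c$ with $f+h\in H$ for all nonzero $h\in H$, and its cardinality is the \emph{type} of $H$. Throughout, $X+Y$ and $X-Y$ denote the set of all sums and the set of all differences. For instance, $H^c=\PF(H)-H$.

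The \emph{canonical ideal} $K(H)=\F(H)-H^c$ satisfies $H\subseteq K(H)\subseteq\N$ and $K(H)+H=K(H)$, and $H$ is \emph{symmetric} when $K(H)=H$. The \emph{trace} $\tr(H)$ is the union of the translates of $K(H)$ that are contained in $H$. It is an ideal of $H$ containing all integers larger than $\F(H)$, and $\res(H)=|H\setminus\tr(H)|$. We can write
\begin{equation}\label{trace}
\tr(H)=Z(H)-H^c,\quad\text{where}\quad Z(H)=\{z\in\Z\mid z-H^c\subseteq H\}=\Z\setminus(H^c+H^c).
\end{equation}

Let $h_0,\dots,h_k$ be the minimal generators of $H$. A vector $(f_0,\dots,f_k)\in\PF(H)^{k+1}$ is a \emph{nearly Gorenstein vector}, or NG-vector, if $h_i+f_i-\PF(H)\subseteq H$ for all $i$; equivalently, $h_i+f_i\in Z(H)$ for all $i$. By \cite[Proposition 1.1]{MS}, $H$ is nearly Gorenstein if and only if it has an NG-vector, and it is \emph{almost symmetric} in the sense of \cite{BF} if and only if $(\F(H),\dots,\F(H))$ is one.

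\begin{notation}\rm
We fix $k\geq2$ and the following data, none of which depends on $n$.
\begin{itemize}[leftmargin=*]
\item $a_i=r_i/d$, $a=a_k$ and $A=\{a_0,\dots,a_k\}$. All congruences are modulo $a$.
\item $S=\langle A\rangle$ and $T=\langle a-A\rangle$, with Frobenius numbers $F_S$ and $F_T$.
\item $G=\{(x,y)\in\Z^2\mid x+y\equiv0\}$ and $e_i=(a_i,a-a_i)$. Thus $e_0=(0,a)$ and $e_k=(a,0)$.
\item $\Gamma=\N e_0+\dots+\N e_k$ and $\oG=(S\times T)\cap G$. The elements of $\Delta=\oG\setminus\Gamma$ are called \emph{holes}.
\item $B$ is the maximum of $F_S$, $F_T$ and the coordinates of all the holes.
\end{itemize}
\end{notation}

The finiteness of $\Delta$ is a form of Nathanson's theorem on iterated sumsets \cite[Chapter 1]{Na}. The estimates we need are of a standard kind, and we include their short proofs.

\begin{lemma}\label{bounds}
We have $B\leq a^2-3a+1$. If $k\geq3$, then $2\max\{F_S,F_T\}\leq a^2-3a$.
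\end{lemma}

\begin{proof}
Let $w$ be the least element of $S$ in some class modulo $a$, and write it as a sum of nonzero elements of $A$. By minimality, no nonempty subsum is divisible by $a$. So there are at most $a-1$ summands, all between $1$ and $a-1$. Adding the corresponding vectors $e_i$ gives $(w,w')\in\Gamma$ with $w,w'\leq(a-1)^2$. Hence $F_S\leq(a-1)^2-a$. If $(x,y)\in\oG$, $x\equiv w$ and $y\geq w'$, then $(x,y)\in(w,w')+\N e_0+\N e_k\subseteq\Gamma$. So a hole with $x\equiv w$ has $y\leq w'-a\leq(a-1)^2-a$. Replacing $A$ by $a-A$ exchanges the coordinates, and the first claim follows.

Let $k\geq3$. The image $\bar A$ of $A$ in $\Z/a\Z$ generates this group, contains $0$, and has at least three elements. Let $X$ be a nonempty subset with $X+\bar A\neq\Z/a\Z$, and let $P$ be the stabilizer of $X+\bar A$. Kneser's theorem \cite[Chapter 4]{Na} gives $|X+\bar A|\geq|X|+|\bar A+P|-|P|$. This is at least $|X|+2$: when $P$ is trivial because $|\bar A|\geq3$, and otherwise because $\bar A$ meets two cosets of $P$. By induction, every class is a sum of $\lfloor a/2\rfloor$ elements of $\bar A$. Therefore $F_S\leq a(a-1)/2-a$, and the same holds for $F_T$.
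\end{proof}

\begin{remark}\label{far}\rm
(1) Let $(x,y)\in G$. If $x>B$, then $(x,y)\in\Gamma$ if and only if $y\in T$. If $y>B$, then $(x,y)\in\Gamma$ if and only if $x\in S$.

(2) The ring $\Bbbk[\Gamma]$ is the coordinate ring of the projective monomial curve defined by $A$, whose two affine charts have coordinate rings $\Bbbk[S]$ and $\Bbbk[T]$. Its first local cohomology module is $\Bbbk[\oG]/\Bbbk[\Gamma]$. So $\Bbbk[\Gamma]$ is Cohen--Macaulay exactly when $\Delta=\emptyset$, and it is Buchsbaum exactly when $e_i+\oG\subseteq\Gamma$ for all $i$; see \cite{CN,HT}. We use these facts only to interpret the results.
\end{remark}

\section{Pseudo-Frobenius numbers}

Given $n$, we set $m=n+r_k$ and consider the homomorphism
\[
\pi\colon G\to\Z,\qquad \pi(x,y)=\frac{mx+ny}{a}=n\,\frac{x+y}{a}+dx .
\]
Since $\pi(e_i)=n+r_i$, the map $\pi$ is surjective and $\pi(\Gamma)=M_n$. Since $\gcd(n,d)=1$, its kernel is generated by $v=(-n,m)$. The complement of $M_n$ is described by the holes and by the set
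\[
C=\{(x,y)\in G\mid x-n\notin S,\ y\notin T\}.
\]

\begin{proposition}\label{gaps}
Assume $n>B$ and let $p=(x,y)\in G$.
\begin{enumerate}[leftmargin=*]
\item If $x<n$ and $y<m$, then $\pi(p)\in M_n$ if and only if $p\in\Gamma$.
\item $M_n^c$ is the disjoint union of $\pi(C)$ and $\pi(\Delta)$.
\item If $x>B$ and $y+m>B$, then $\pi(p)\in M_n$ if and only if $p\notin C$.
\item $\pi(p)\in Z(M_n)$ if and only if $\pi(p-C)\subseteq M_n$ and $p\notin\Delta+\Delta+\Z v$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $j\neq0$ the point $p+jv$ has a negative coordinate.

(2) Note that $n\in S$ and $m\in T$. If $p\in C$, then $x-jn\notin S$ for $j\geq1$ and $y+jm\notin T$ for $j\leq0$. Hence $\pi(p)\notin\pi(\oG)$. Conversely, every integer has a preimage $(x,y)$ with $x\in S$ and $x-n\notin S$. If the integer is not in $\pi(\oG)$, then $y\notin T$, so this preimage is in $C$. Thus $\Z\setminus\pi(\oG)=\pi(C)$. Finally, $\pi(\oG)\setminus M_n=\pi(\Delta)$ by (1).

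(3) If $p\notin C$, then $y\in T$ or $x-n\in S$, and Remark \ref{far}.(1) gives $p\in\Gamma$ or $p+v\in\Gamma$. The converse is contained in (2).

(4) This follows from (2) and \eqref{trace}.
\end{proof}

For $X\subseteq G$, let $\Max X=\{p\in X\mid p+e_i\notin X\text{ for all }i\}$.

\begin{corollary}\label{PF}
If $n>B+a$, then $\pi$ maps the disjoint union $\Max\Delta\cup\Max C$ bijectively onto $\PF(M_n)$.
\end{corollary}

\begin{proof}
By Proposition \ref{gaps}.(2), every pseudo-Frobenius number comes from $\Max\Delta$ or $\Max C$, and these two sets have disjoint images in $M_n^c$. If $h\in\Max\Delta$, then $h+e_i\in\Gamma$ for all $i$, so $\pi(h)\in\PF(M_n)$. Let $c=(x,y)\in\Max C$. From $c+e_k\notin C$ and $c+e_0\notin C$ we get $x\geq n-a$ and $y\geq-a$. So Proposition \ref{gaps}.(3) applies to every $c+e_i$, and $\pi(c)\in\PF(M_n)$. The first coordinates lie in $[0,B]$ on $\Delta$ and in $[n-a,n+F_S]$ on $\Max C$. Both intervals have length less than $n$, which gives injectivity.
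\end{proof}

For large $n$, the sets $\Max\Delta$ and $\Max C$ correspond under $(x,y)\mapsto dx$ to the sets $P_n'$ and $P_n''$ of \cite{SS}.

\section{Nearly Gorenstein property}

We first introduce the sets that appear in the criterion.

\begin{definition}\label{UV}
Let $b\in\{1,\dots,a\}$ be determined by $n+F_S+F_T+b\equiv0$. We set
\begin{align*}
U_n&=\{u\in S\mid a-b-u\in T\},\\
V_n&=\{\alpha\in S\mid b-\alpha\in T\text{ and }(\alpha+S)\times(b-\alpha+T)\text{ contains no hole}\}.
\end{align*}
\end{definition}

Clearly $U_n\subseteq[0,a-b]$ and $V_n\subseteq[0,b]$, and these sets depend only on $A$ and on $n$ modulo $a$. Every element of $G$ can be written uniquely as
\[
z(\alpha,\beta)=(n+F_S+\alpha,\ F_T+\beta)\qquad\text{with }\alpha+\beta\equiv b.
\]
By the definition of the canonical ideal,
\begin{equation}\label{I}
I(\alpha,\beta):=z(\alpha,\beta)-C=\big((\alpha+K(S))\times(\beta+K(T))\big)\cap G .
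\end{equation}

\begin{remark}\label{corners}\rm
(1) The set $\alpha+K(S)$ is closed under adding $a$, and its least element in each class modulo $a$ is at most $\alpha+F_S+a$. The analogous statement holds for $\beta+K(T)$. We call $(x,y)\in I(\alpha,\beta)$ a \emph{corner} if
\[
x\leq\alpha+F_S+a\qquad\text{and}\qquad y\leq\beta+F_T+a .
\]
Every element of $I(\alpha,\beta)$ is then the sum of a corner and an element of $\N e_0+\N e_k$.

(2) By (1), the two projections of $I(\alpha,\beta)$ are $\alpha+K(S)$ and $\beta+K(T)$. Hence $I(\alpha,\beta)\subseteq\Gamma$ implies $\alpha+K(S)\subseteq S$ and $\beta+K(T)\subseteq T$, and in particular $\alpha\in S$ and $\beta\in T$.

(3) Assume that $S$ and $T$ are symmetric. By (2), $\alpha\in V_n$ if and only if $I(\alpha,b-\alpha)\subseteq\Gamma$. Also, $(x,a-x)\in I(\alpha,b-\alpha)$ if and only if $x-\alpha\in U_n$. The only points of $\Gamma$ with coordinate sum $a$ are the $e_i$, so $U_n+V_n\subseteq A$.
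\end{remark}

\begin{theorem}\label{NG}
Assume $n>B+2a$, which holds whenever $n>a^2-a+1$. Then $M_n$ is nearly Gorenstein if and only if $S$ and $T$ are symmetric and $A=U_n+V_n$. In this case
\begin{equation}\label{Frob}
\F(M_n)=\frac{n(n+F_S+F_T+b-a)}{a}+d(n+F_S),
\end{equation}
and the {\rm NG}-vectors of $M_n$ are exactly the vectors
\[
(\F(M_n)-du_0,\dots,\F(M_n)-du_k)\quad\text{with } u_i\in U_n\text{ and }a_i-u_i\in V_n\text{ for all }i.
\]
\end{theorem}

\begin{proof}
Lemma \ref{bounds} gives $B+2a\leq a^2-a+1$. Proposition \ref{gaps}.(1), applied to $e_i-e_j$, shows that the $n+r_i$ generate $M_n$ minimally. Let $f^*$ be the right-hand side of \eqref{Frob}. A direct computation gives
\begin{equation}\label{fstar}
\pi\big(z(\alpha,b-\alpha)-e_i\big)=f^*-d(a_i-\alpha).
\end{equation}
In the first two steps we assume that $(f_0,\dots,f_k)$ is an NG-vector. Write $f_i=\pi(c_i)$ with $c_i\in C\cup\Delta$, and set $c_i+e_i=z(\alpha_i,\beta_i)$ and $I_i=I(\alpha_i,\beta_i)$. By Proposition \ref{gaps}.(4) we have $\pi(I_i)\subseteq M_n$.

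\medskip
{\bf Step 1: $e_i\in I_i\subseteq\Gamma$ for all $i$.}
Suppose that $c_i$ is a hole. Then $n+F_S+\alpha_i\leq B+a$ and $F_T+\beta_i\leq B+a$. So a corner $(x,y)$ of $I_i$ has $x\leq B+2a-n<0$ and $y\leq B+2a<m$. By Proposition \ref{gaps}.(1) its image is not in $M_n$, a contradiction.

Thus $c_i\in C$, that is, $e_i\in I_i$. It follows that $\alpha_i\leq a_i$ and $\beta_i\leq a-a_i$. Both coordinates of every corner of $I_i$ are then at most $B+2a<n$. By Proposition \ref{gaps}.(1) all the corners lie in $\Gamma$, and so $I_i\subseteq\Gamma$.

\medskip
{\bf Step 2: The conditions are necessary.}
By Step 1 and Remark \ref{corners}.(2), we have $0\leq\alpha_i\leq a_i$ and $0\leq\beta_i\leq a-a_i$. In particular $\alpha_0=\beta_k=0$. Hence $K(S)\subseteq S$ and $K(T)\subseteq T$, so $S$ and $T$ are symmetric.

Since $f_i\in\PF(M_n)$, we have $c_i+e_i\notin C$, and therefore $(\alpha_i,\beta_i)\neq(0,0)$. So $0<\alpha_i+\beta_i\leq a$, which forces $\alpha_i+\beta_i=b$. By Remark \ref{corners}.(3), $\alpha_i\in V_n$ and $u_i:=a_i-\alpha_i\in U_n$, and then $A=U_n+V_n$. Moreover, $f_i=f^*-du_i$ by \eqref{fstar}.

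\medskip
{\bf Step 3: The conditions are sufficient.}
Assume that $S$ and $T$ are symmetric and that $A=U_n+V_n$. As $0,a\in A$, we must have $0,b\in V_n$. So a hole $(x,y)$ satisfies $y-b\notin T$ and $x-b\notin S$, whence
\begin{equation}\label{small}
x\leq F_S+a\qquad\text{and}\qquad y\leq F_T+a .
\end{equation}
Take any decomposition $a_i=u_i+\alpha$ with $u_i\in U_n$ and $\alpha\in V_n$. Set $z=z(\alpha,b-\alpha)$ and $I=z-C$, so that $e_i\in I\subseteq\Gamma$. For $j\leq0$, the first coordinate of $z+jv$ is at least $n+F_S>2(F_S+a)$. For $j\geq1$, the second one is at least $m+F_T>2(F_T+a)$. By \eqref{small} we get $z\notin\Delta+\Delta+\Z v$, and Proposition \ref{gaps}.(4) yields $\pi(z)\in Z(M_n)$.

The points of $I$ have coordinate sum at least $b>0$, so $e_i-e_j\notin I$ for all $j$. This means that $z-e_i\in\Max C$. By \eqref{fstar} and Corollary \ref{PF}, $f^*-du_i\in\PF(M_n)$. Hence $(f^*-du_0,\dots,f^*-du_k)$ is an NG-vector.

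\medskip
It remains to see that $f^*=\F(M_n)$. As $u_0=0$, we have $f^*\in\PF(M_n)$ and $n+f^*-\F(M_n)\in M_n$. This element is at most $n$, and it is nonzero because $n+f^*\in M_n$. So it equals $n$.
\end{proof}

\begin{corollary}\label{periodic}
Let $n,n'>B+2a$ with $n\equiv n'$. Then $M_n$ is nearly Gorenstein if and only if $M_{n'}$ is. The {\rm NG}-vectors of $M_{n'}$ are obtained from those of $M_n$ by adding $\F(M_{n'})-\F(M_n)$ to every entry.
\end{corollary}

\begin{example}\rm
(1) Let $d=1$ and $A=\{0,2,3,5\}$. Then $S=T=\langle2,3\rangle$, there are no holes, and $B+2a=11$. The equality $A=U_n+V_n$ requires $b,a-b\in S$, and it holds for $b=2,3,5$. So, for $n>11$, the semigroup $M_n$ is nearly Gorenstein exactly when $n\equiv0,1,3\pmod5$. For $n=40$ we have $b=3$, $U_n=\{0,2\}$ and $V_n=\{0,3\}$. The only NG-vector is $(361,359,361,359)$, the one found in \cite[Example 3.5]{SS}.

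(2) Let $d=1$ and $A=\{0,1,3,4\}$. Then $S=T=\N$ and $\Delta=\{(2,2)\}$. We find $V_n=A$ for $b=4$, $V_n=\{0,3\}$ for $b=3$, and $V_n=\emptyset$ otherwise. So, for $n>10$, the semigroup $M_n$ is nearly Gorenstein exactly when $n\equiv2,3\pmod4$.
\end{example}

The next result shows that the bound $B+2a$ is attained for every $k$. For $k=2$ it covers every $a\geq3$, with $n=a^2-a+1$.

\begin{proposition}\label{sharp}
Let $k\geq2$, $t\geq1$, $a=(k-1)t+2$, $A=\{0\}\cup\{a-k+1,\dots,a\}$ and $n=(t+1)a+1$, and let $d$ be coprime to $n$. Then $n=B+2a$, the semigroup $M_n$ is almost symmetric of type two, and $M_{n+\lambda r_k}$ is not nearly Gorenstein for any $\lambda\geq1$.
\end{proposition}

\begin{proof}
Here $T=\N$, and $S$ is the union of the intervals $[j(a-k+1),ja]$ for $j\in\N$. For $0\leq j\leq t-1$ the $j$-th interval is followed by $(k-1)(t-j-1)+1$ gaps, and there are no other gaps. Hence $F_S=(t-1)a+1$ and $S$ has $(F_S+1)/2$ gaps, so it is symmetric. Every $x\in S$ is a sum of $\lceil x/a\rceil$ elements of $A$, so there are no holes. Thus $B=F_S$ and $n=B+2a$.

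By the symmetry of $S$ we have $C=(n+F_S,-1)-\Omega$, where $\Omega=\{(x,y)\in S\times\N\mid x+y\equiv1\}$. The points of $\Omega$ with $y\geq1$ form $(0,1)+\Gamma$, and those with $y=0$ form $(F_S+a,0)+\N e_k$. So, for $c=(ta+1,-1)$, we get $c,2c\in C$ and $C\subseteq\{c,2c\}-\Gamma$. Let $f=\pi(c)>0$. By Proposition \ref{gaps}.(2), we have $f\notin M_n$, $\F(M_n)=2f$ and $\PF(M_n)\subseteq\{f,2f\}$. Since $f\in K(M_n)\setminus M_n$, the type is not one. Hence $\PF(M_n)=\{f,2f\}$, and $(2f,\dots,2f)$ is an NG-vector.

For the shifts $n'=n+\lambda r_k$ we have $b=a-1$, and $U_{n'}=\{0\}$ because $1\notin S$. So $a\notin U_{n'}+V_{n'}$, and Theorem \ref{NG} applies when $\lambda\geq1$.
\end{proof}

\begin{remark}\rm
If $n>B+2a$ and $M_n$ is nearly Gorenstein, then $\Bbbk[\Gamma]$ is Buchsbaum. Indeed, by Step 1 above, $e_i+\oG\subseteq I_i\subseteq\Gamma$ for all $i$.

It follows that the holes cannot be left out of the definition of $B$. Take $d=1$, $a=2q+3$ with $q\geq2$, and $A=\{0,1,a-1,a\}$. Then $S=T=\N$, and $\Bbbk[\Gamma]$ is not Buchsbaum since $e_0+(3,a-3)\notin\Gamma$. Nevertheless, $M_{qa}=(2q+3)\langle q,q+1\rangle+(2q+1)\langle q+1,q+2\rangle$ is a gluing of two symmetric semigroups, and so it is symmetric \cite{RG}.
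\end{remark}

\section{Almost symmetric property}

Since Theorem \ref{NG} lists all the NG-vectors, it also detects almost symmetry.

\begin{theorem}\label{AS}
Assume $n>B+2a$. Then $M_n$ is almost symmetric if and only if the following conditions hold:
\begin{enumerate}[leftmargin=*]
\item $S$ and $T$ are symmetric;
\item $e_i+\oG\subseteq\Gamma$ for all $i$;
\item $a$ divides $n+F_S+F_T$.
\end{enumerate}
In this case $M_n$ has type $2|\Delta|+1$. In particular, $M_n$ is symmetric if and only if {\rm(1)} and {\rm(3)} hold and $\Delta=\emptyset$.
\end{theorem}

\begin{proof}
If $(\F(M_n),\dots,\F(M_n))$ is an NG-vector, Theorem \ref{NG} gives (1) and $A\subseteq V_n$. From $a\in V_n$ we get $b=a$, which is (3). Under (1) and (3) we have $U_n=\{0\}$ and $I(a_i,a-a_i)=e_i+\oG$. By Remark \ref{corners}.(3), condition (2) is then equivalent to $A\subseteq V_n$, and also to $A=U_n+V_n$. Both implications now follow from Theorem \ref{NG}.

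Assume that the three conditions hold. By (2) we have $\Max\Delta=\Delta$ and $\bigcup_i(e_i+\oG)=\Gamma\setminus\{0\}$. By \eqref{I} we have $C=z(0,0)-\oG$, and therefore $\Max C=z(0,0)-(\Delta\cup\{0\})$. Corollary \ref{PF} gives the type.
\end{proof}

By Proposition \ref{sharp}, both the criterion and the oddness of the type can fail for $n=B+2a$.

\begin{example}\rm
Let $d=1$ and assume that $A+A=\{0,1,\dots,2a\}$. Then $S=T=\N$, and the holes are the $a-k$ points $(x,a-x)$ with $0\leq x\leq a$ and $x\notin A$. So $B\leq a-2$, and conditions (1) and (2) hold. For $n>3a-2$, the semigroup $M_n$ is almost symmetric exactly when $n\equiv2$, and then its type is $2(a-k)+1$. The case $A=\{0,1,3,4\}$ is Numata's family of type three, see \cite[Example 7.7]{HW} and \cite[Example 4.2]{SS}.
\end{example}

\section{Residue}

We now compute the whole trace of $M_n$. Up to Proposition \ref{count} we assume that
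\begin{equation}\label{range}
n>2B+a\qquad\text{and}\qquad n>B+2\max\{F_S,F_T\}+2a .
\end{equation}
We set $\xi=B+F_S+a$ and $\eta=B+F_T+a$, so that $B<\xi<n$ and $B<\eta<m$. Let
\begin{gather*}
Z_0=\{z\in G\mid z-C\subseteq\Gamma\},\qquad Z_1=\{(x,y)\in G\setminus(C+C)\mid x\geq2n-a,\ y\geq-a\},\\
\tau=Z_0-C,\qquad\sigma=(Z_0-\Delta)\cup(Z_1-C).
\end{gather*}
Thus $\tau$ is the union of the sets $I(\alpha,\beta)$ contained in $\Gamma$. The sets $C-(n,0)$, $Z_0-(n,0)$ and $Z_1-(2n,0)$ depend only on $A$ and on $n$ modulo $a$. Hence the same is true of $\tau$ and of $\sigma'=\sigma-(n,0)$. We also record that
\begin{equation}\label{coord}
x\leq n+F_S,\ y\leq F_T\ \text{ on } C,\qquad\quad x\geq n+F_S,\ y\geq F_T\ \text{ on } Z_0,
\end{equation}
where the second pair of inequalities comes from Remark \ref{corners}.(2).

\begin{lemma}\label{edges}
Let $p=(x,y)\in G$.
\begin{enumerate}[leftmargin=*]
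\item If $x>\xi$, then $p\in\tau$ if and only if $y\in\tr(T)$.
\item If $y>\eta$, then $p\in\tau$ if and only if $x\in\tr(S)$.
\item If $x>2F_S+a$ and $y>B$, then $p\in\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Remark \ref{corners}.(2) gives $\tau\subseteq\tr(S)\times\tr(T)$. Suppose now that $y\in\beta+K(T)\subseteq T$. Choose $s\in S$ with $s\leq F_S+a$ and $s\equiv x+\beta-b$, and put $\alpha=x-s$. Then $\alpha+\beta\equiv b$ and $p\in I(\alpha,\beta)$. If $x>\xi$, then $\alpha>B$, and $I(\alpha,\beta)\subseteq\Gamma$ by Remark \ref{far}.(1). This proves (1), and (2) is symmetric. For (3), take $\beta=y>B$. Now $\alpha>F_S$, so $\alpha+K(S)\subseteq S$, and again $I(\alpha,\beta)\subseteq\Gamma$ by Remark \ref{far}.(1).
\end{proof}

\begin{proposition}\label{wholetrace}
Assume \eqref{range}. Then $\tr(M_n)=\pi(\tau\cup\sigma)$, and $\sigma$ is contained in
\[
D=\{(x,y)\in G\mid x>\xi,\ y>\eta-m\}.
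\]
\end{proposition}

\begin{proof}
{\bf Step 1: $\pi(Z_0\cup Z_1)\subseteq Z(M_n)$.}
We use Proposition \ref{gaps}.(4). A point $z=(x,y)$ of $Z_0\cup Z_1$ has $x\geq n-a>2B$ and $y+m\geq m-a>2B$, so $z\notin\Delta+\Delta+\Z v$. If $z\in Z_0$, clearly $\pi(z-C)\subseteq M_n$. If $z\in Z_1$, then a point $(x',y')$ of $z-C$ is not in $C$. By \eqref{coord} it satisfies $x'\geq n-a-F_S>B$ and $y'+m\geq m-a-F_T>B$. So its image is in $M_n$ by Proposition \ref{gaps}.(3).

\medskip
{\bf Step 2: $Z(M_n)\subseteq\pi(Z_0\cup Z_1)$.}
Let $z=z(\alpha,\beta)$ with $\pi(z)\in Z(M_n)$. Then $I(\alpha,\beta)$ meets neither $C$ nor $\Delta$; in particular $z\notin C+C$. Put $X=\alpha+K(S)$ and $Y=\beta+K(T)$. Adding $v$ to $z$ replaces $X$ by $X-n$, so we may assume that $X\subseteq S$ and $X-n\not\subseteq S$. If $Y\subseteq T$, then $I(\alpha,\beta)\subseteq\oG\setminus\Delta=\Gamma$, and $z\in Z_0$.

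Otherwise take $y\in Y\setminus T$. By Remark \ref{corners}.(1) there is $x\leq\alpha+F_S+a$ with $(x,y)\in I(\alpha,\beta)$. This point is not in $C$, so $x-n\in S$, and hence $\alpha+F_S\geq n-a$. Next take $x'\in X$ with $x'-n\notin S$, and $y'\leq\beta+F_T+a$ with $(x',y')\in I(\alpha,\beta)$. Then $y'\in T$, and hence $\beta+F_T\geq-a$. These two inequalities show that $z\in Z_1$.

\medskip
{\bf Step 3: Conclusion.}
By \eqref{trace} and Proposition \ref{gaps}.(2), the trace is the image of $\tau\cup\sigma\cup(Z_1-\Delta)$. If $p\in Z_1-\Delta$, the coordinates of $p+v$ are at least $n-a-B>2F_S+a$ and $m-a-B>B$, respectively. So $p+v\in\tau$ by Lemma \ref{edges}.(3), and the third set can be dropped.

Finally, by \eqref{coord} and \eqref{range}, a point $(x,y)\in\sigma$ satisfies
\[
x\geq n-\max\{B-F_S,\,F_S+a\}>\xi,\qquad y+m\geq m-\max\{B-F_T,\,F_T+a\}>\eta.\qedhere
\]
\end{proof}

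\begin{proposition}\label{count}
Assume that $n$ satisfies \eqref{range}, and let $n'=n+ja$ with $j\in\N$ be coprime to $d$. Then
$\res(M_{n'})=\res(M_n)+j\,(\res(S)+\res(T))$.
\end{proposition}

\begin{proof}
Consider the disjoint sets
\begin{align*}
Q&=\{(x,y)\in\Gamma\setminus\tau\mid x\leq\xi,\ y\leq\eta\},\\
E&=\{(x,y)\in D\setminus(C\cup\sigma)\mid x-n\notin\tr(S),\ y\notin\tr(T)\}.
\end{align*}
We claim that $\pi$ maps $Q\cup E$ bijectively onto $M_n\setminus\tr(M_n)$. By Lemma \ref{edges}, for $p\in D$ the last two conditions in the definition of $E$ say precisely that $p+v\notin\tau$ and $p\notin\tau$.

Let $p\in Q$. The coset $p+\Z v$ meets $\N^2$ only in $p$, and it does not meet $D$. So it avoids $\tau\cup\sigma$ and contains no other point of $Q\cup E$. By Proposition \ref{wholetrace}, $\pi(p)\in M_n\setminus\tr(M_n)$.

Let $p=(x,y)\in E$. Then $\pi(p)\in M_n$ by Proposition \ref{gaps}.(3). Since a trace contains all integers above the Frobenius number, $x\leq n+F_S$ and $y\leq F_T$. So the coset $p+\Z v$ meets $D$ only in $p$, and it meets $\N^2$ at most in $p$ and $p+v$. Hence it avoids $\tau\cup\sigma$ and contains no other point of $E$. Again $\pi(p)\notin\tr(M_n)$.

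For surjectivity, let $p=(x,y)\in\Gamma$ with $\pi(p)\notin\tr(M_n)$. The coset $p+\Z v$ avoids $\tau$, $\sigma$ and $C$, so any point of it that lies in $D$ belongs to $E$. If $x>\xi$, then $p\in D$. If $y>\eta$, then $p-v\in D$. In the remaining case $p\in Q$. This proves the claim, and so $\res(M_n)=|Q|+|E|$.

We now pass from $n$ to $n'$, so that $n$ and $m$ both increase by $ja$. The sets $Q$ and $\sigma'$ do not change. The set $E-(n,0)$ consists of the points $(x,y)\in\Z^2\setminus\sigma'$ such that
\[
x+y\equiv-n,\qquad x\notin\tr(S),\qquad y\notin\tr(T),\qquad x\in S\text{ or }y\in T,
\]
and which satisfy the two inequalities $x>\xi-n$ and $y>\eta-m$. Only these inequalities change, and all points of $\sigma'$ satisfy them by Proposition \ref{wholetrace}. Since $\xi-n$ and $\eta-m$ are negative, the new points are exactly those with $x+y\equiv-n$ and either
\[
\xi-n-ja<x\leq\xi-n,\quad y\in T\setminus\tr(T),\qquad\text{or}\qquad \eta-m-ja<y\leq\eta-m,\quad x\in S\setminus\tr(S).
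\]
There are $j\res(T)$ points of the first kind and $j\res(S)$ of the second, and no point is of both kinds.
\end{proof}

To reach the optimal bound we treat $k=2$ separately, refining the argument of \cite[Theorem 3.2]{HHS1}. We need the following formula from \cite[Proposition 2.1]{HHS1}. If the defining ideal of $\Bbbk[H]$ is generated by the maximal minors of
\[
\begin{pmatrix}x_0^{i_0}&x_1^{i_1}&x_2^{i_2}\\ x_1^{j_1}&x_2^{j_2}&x_0^{j_0}\end{pmatrix}
\]
and all the exponents are positive, then $\res(H)=\min\{i_0,j_0\}\min\{i_1,j_1\}\min\{i_2,j_2\}$.

\begin{theorem}\label{residue}
Let $n,n'\geq2(a-1)^2$ be coprime to $d$ and congruent modulo $a$. Then
\[
\res(M_{n'})-\res(M_n)=\frac{n'-n}{a}\,\big(\res(S)+\res(T)\big).
\]
In particular, $\res(M_{n+\lambda r_k})=\res(M_n)+\lambda d\,(\res(S)+\res(T))$ for all $\lambda\in\N$.
\end{theorem}

\begin{proof}
If $k\geq3$, Lemma \ref{bounds} shows that the right-hand sides in \eqref{range} are at most $2a^2-5a+2$ and $2a^2-4a+1$. Both numbers are less than $2(a-1)^2$, so Proposition \ref{count} applies.

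Let $k=2$ and write $e_1=(p,q)$, where $p+q=a$ and $p,q$ are coprime to $a$. The semigroups $S=\langle p,a\rangle$ and $T=\langle q,a\rangle$ are symmetric, so we must show that $\res(M_n)$ depends only on $n$ modulo $a$. There are unique integers $s,\mu,\nu$ with
\[
0\leq s<a,\qquad n=sp+\nu a,\qquad m=(a-s)q+\mu a,
\]
and $s$ depends only on $n$ modulo $a$. Let $J\subseteq\Bbbk[x_0,x_1,x_2]$ be the defining ideal of $\Bbbk[M_n]$. The ideal $J+(x_0)$ has colength $n$, and $x_0$ is regular modulo $J$. By Nakayama's lemma, a graded ideal $J'\subseteq J$ equals $J$ as soon as $J'+(x_0)$ has colength $n$.

If $s=0$, this applies to $J'=(x_1^a-x_0^qx_2^p,\ x_2^{n/a}-x_0^{m/a})$. So $\Bbbk[M_n]$ is a complete intersection and $\res(M_n)=0$.

Suppose that $s,\mu,\nu>0$. The identities
\[
ae_1=qe_0+pe_2,\qquad se_1+\nu e_2+v=(q+\mu)e_0,\qquad (p+\nu)e_2+v=(a-s)e_1+\mu e_0
\]
show that $J$ contains the maximal minors of
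\[
\begin{pmatrix}x_0^{q}&x_1^{a-s}&x_2^{\nu}\\ x_1^{s}&x_2^{p}&x_0^{\mu}\end{pmatrix}.
\]
Modulo $x_0$ they generate $(x_1^a,x_1^sx_2^\nu,x_2^{p+\nu})$, which has colength $\nu a+sp=n$. So they generate $J$, and
\begin{equation}\label{three}
\res(M_n)=\min\{q,\mu\}\cdot\min\{s,a-s\}\cdot\min\{p,\nu\}.
\end{equation}
Finally, let $s>0$ and $n\geq2(a-1)^2$. If $\nu<p$, then $n\leq(a-1)p+(p-1)a\leq2a^2-4a+1$, a contradiction. So $\nu\geq p$, and in the same way $\mu\geq q$. Thus \eqref{three} applies and gives $\res(M_n)=pq\min\{s,a-s\}$.
\end{proof}

\begin{remark}\rm
The bound in Theorem \ref{residue} is optimal for every $a\geq3$. Take $d=1$, $A=\{0,a-1,a\}$ and $n=2(a-1)^2-1$. Then $p=s=a-1$, $q=1$ and $\nu=a-2$. Formula \eqref{three} gives $\res(M_n)=a-2$ and $\res(M_{n+a})=a-1$, although $\res(S)=\res(T)=0$.
\end{remark}

We can now say exactly for which families the periodicity asked for in \cite[Question 3.1]{HHS1} holds.

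\begin{corollary}
The following conditions are equivalent: $\res(M_n)$ is bounded; $\res(M_{n+r_k})=\res(M_n)$ for all $n\gg0$; the semigroups $S$ and $T$ are symmetric.
\end{corollary}

\begin{example}\rm
For $A=\{0,2,3,7\}$ we have $S=\langle2,3\rangle$ and $T=\langle4,5,7\rangle$. For $A=\{0,2,6,11\}$ we have $S=\langle2,11\rangle$ and $T=\langle5,9,11\rangle$. In both cases $\res(S)=0$ and $\res(T)=1$, so the residue eventually grows by one at each shift by $a$, in every class modulo $a$. This agrees with the values $\res(M_{63+7\lambda})=\lambda+9$ and $\res(M_{46+11\lambda})=\lambda+8$ computed for these two families in \cite[Examples 5.2 and 5.3]{SS}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BF} V. Barucci, R. Fr\"oberg, \emph{One-dimensional almost Gorenstein rings}, J. Algebra {\bf 188} (1997), 418--442.

\bibitem{BGW} T. Bogart, J. Goodrick, K. Woods, \emph{Periodic behavior in families of numerical and affine semigroups via parametric Presburger arithmetic}, arXiv:1911.09136.

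\bibitem{CN} M. P. Cavaliere, G. Niesi, \emph{On monomial curves and Cohen--Macaulay type}, Manuscripta Math. {\bf 42} (1983), 147--159.

\bibitem{GGG} I. Garc\'ia-Marco, P. Gimenez, M. Gonz\'alez-S\'anchez, \emph{Projective Cohen--Macaulay monomial curves and their affine charts}, Ricerche Mat. (2025), arXiv:2405.15634.

\bibitem{HHS} J. Herzog, T. Hibi, D. I. Stamate, \emph{The trace of the canonical module}, Israel J. Math. {\bf 233} (2019), 133--165.

\bibitem{HHS1} J. Herzog, T. Hibi, D. I. Stamate, \emph{Canonical trace ideal and residue for numerical semigroup rings}, Semigroup Forum {\bf 103} (2021), 550--566. Statements are numbered as in arXiv:2008.01428.

\bibitem{HW} J. Herzog, K.-i. Watanabe, \emph{Almost symmetric numerical semigroups}, Semigroup Forum {\bf 98} (2019), 589--630.

\bibitem{HT} L. T. Hoa, D. Q. Tien, \emph{New bounds on Castelnuovo--Mumford regularity of monomial curves and application to sumsets}, arXiv:2604.20189.

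\bibitem{MS} A. Moscariello, F. Strazzanti, \emph{Nearly Gorenstein vs almost Gorenstein affine monomial curves}, Mediterr. J. Math. {\bf 18} (2021), arXiv:2003.05391.

\bibitem{Na} M. B. Nathanson, \emph{Additive Number Theory: Inverse Problems and the Geometry of Sumsets}, Graduate Texts in Mathematics 165, Springer, 1996.

\bibitem{OP} C. O'Neill, R. Pelayo, \emph{Ap\'ery sets of shifted numerical monoids}, Adv. in Appl. Math. {\bf 97} (2018), 27--35.

\bibitem{RG} J. C. Rosales, P. A. Garc\'ia-S\'anchez, \emph{Numerical Semigroups}, Developments in Mathematics 20, Springer, 2009.

\bibitem{SS} D. I. Stamate, F. Strazzanti, \emph{Nearly Gorenstein and almost symmetric properties in shifted numerical semigroups}, arXiv preprint, January 2026.

\bibitem{V} T. Vu, \emph{Periodicity of Betti numbers of monomial curves}, J. Algebra {\bf 418} (2014), 66--90.

\end{thebibliography}

\end{document}
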